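# Moduli of Higgs bundles on families of compact Kähler manifolds, and Hölder regularity of the nonabelian Hodge correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan constructed the moduli space of polystable Higgs bundles on a Riemann surface as a reduced complex space with quadratic local models. We construct it for any smooth family of compact Kähler manifolds, any connected reductive group and any topological type, with a universal property over arbitrary, possibly non-reduced, complex spaces. For vanishing characteristic classes we also construct the space of λ-connections, and show that it is locally the product of the base with a quotient of a quadratic cone. We deduce that the nonabelian Hodge correspondence is subanalytic and locally bi-Hölder everywhere, including at singular points. In general it is not Lipschitz.

## 1. Introduction

### 1.1. Previous results

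Fan [Fan] proved by analytic methods that the moduli space of polystable Higgs vector bundles on a curve of genus at least two is a normal complex space. He showed that it is locally a quotient of a quadratic cone and agrees with the algebraic moduli space. He suggested that the construction might extend to higher dimensions. The strongest related results known to me are these.

* **Projective families.** Simpson constructed relative moduli spaces algebraically [S2, S3]. For a fixed projective manifold and vanishing Chern classes, he proved that the singularities are quotients of quadratic cones, building on [GM]. He also proved that the space of λ-connections is étale locally a product over the λ-line [S3, §10], [S4].
* **A fixed Kähler manifold.** Fujiki [Fu] and Biswas–Schumacher [BiS] treat stable Higgs bundles. Buchdahl–Schumacher [BS1, BS2] construct a reduced classifying space for polystable vector bundles without Higgs field.
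* **Varying complex structure.** Ono [On] proved that the Kuranishi germ of a Kähler manifold together with a harmonic bundle is a product. Collier–Toulisse–Wentworth [CTW] constructed the space of stable $G$-Higgs bundles over Teichmüller space. Cao [Cao] extended Fan's theorems to polystable $SL_n$-Higgs bundles over Teichmüller space, with local product structure and a universal property over reduced bases.
* **Regularity.** The relative nonabelian Hodge correspondence is real analytic on the smooth stable locus [CTW, HSYZ]. Azam–Rayan [AR, Proposition 14.4] give a holomorphic family of Higgs bundles whose image in the Betti moduli space is not $C^3$.

### 1.2. Definitions

Let $G\subset GL_n(\mathbb C)$ be a connected reductive group, closed under the Hermitian adjoint $\dagger$, and put $G_c=G\cap U(n)$. For a principal $G$-bundle $P$, let $E$ be the associated vector bundle.

Let $f:\mathcal X\to S$ be a proper holomorphic submersion of complex manifolds, with connected Kähler fibres $X_s$ of dimension $d$. Choose Kähler forms $\omega_s$ depending smoothly on $s$, as is possible by the Kodaira–Spencer stability theorem.

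An *object* over $b=(s,\lambda)\in S\times\mathbb C$ is a holomorphic $G$-bundle on $X_s$ with an integrable λ-connection. Equivalently, it is a smooth $G$-bundle with an operator $\mathbb D$ satisfying $\mathbb D^2=0$, locally of the form $\bar\partial+\lambda\partial+(\mathfrak g\text{-valued 1-form})$. For $\lambda=0$ it is a Higgs bundle. A *family* over a complex space $T\to S\times\mathbb C$ is a holomorphic $G$-bundle on $\mathcal X\times_ST$ with an integrable relative λ-connection. Complex spaces need not be reduced.

Given a $G_c$-reduction of $P$, a unitary connection $A$ and $\theta\in A^{1,0}(\operatorname{ad}P)$, put
$$D''=\bar\partial_A+\theta,\qquad D'=\partial_A+\theta^\dagger,\qquad \Gamma=[D',D''].$$
All brackets are graded. We treat two cases simultaneously.

* **Case (D).** The base is $\mathbf B=S\times\{0\}$, and the class $[\omega_s]$ is assumed locally constant. A *solution* is a pair $(A,\theta)$ with $D''^2=0$ and $i\Lambda\Gamma=\tau$, where $\tau$ is a constant central element of $\mathfrak g$. By Chern–Weil theory, $\tau$ is determined by the topological type, which is arbitrary.
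* **Case (H).** The base is $\mathbf B=S\times\mathbb C$. A *solution* is a harmonic bundle: $D''^2=0$ and $\Gamma=0$. Here $\tau=0$, and there is no assumption on $[\omega_s]$.

An object is *polystable* if it is isomorphic to $(P,D''+\lambda D')$ for a solution. An object *degenerates* to another if the latter lies in the $C^\infty$-closure of its complex gauge orbit. It is *admissible* if it degenerates to a polystable object.

These notions have their usual meaning, as we check in §6.

* For Higgs vector bundles, polystable means slope polystable, and admissible means an iterated extension of stable Higgs bundles of equal slope. When the rational Chern classes vanish, admissible is equivalent to semistable.
* For $\lambda\ne0$, every object is admissible, and polystable means reductive monodromy.

For a solution, let $\mathbb H^j$ be the harmonic spaces of the elliptic complex $(A^\bullet(\operatorname{ad}P),D'')$. Let $H$ be the automorphism group of its Higgs bundle.

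### 1.3. Results

**Theorem A.** *In both cases, the set $M$ of isomorphism classes of polystable objects over points of $\mathbf B$ is a Hausdorff complex space over $\mathbf B$ with the following properties.*

1. *Every admissible object $\mathcal P$ degenerates to a unique polystable object $\operatorname{gr}\mathcal P$. An admissible family over any complex space $T$ induces a holomorphic map $T\to M$, natural in $T$ and given on points by $\operatorname{gr}$. Every natural transformation from the functor of admissible families to a complex space factors uniquely through $M$. This remains true over any locally closed complex subspace of $\mathbf B$.*
2. *Near the point over $b$ defined by a solution, $M$ is isomorphic to $\kappa^{-1}(0)/\!/H$. Here $\kappa$ is an $H$-equivariant holomorphic map from an invariant neighbourhood of $(b,0)\in\mathbf B\times\mathbb H^1$ to $\mathbb H^2$.*
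3. *$M$ is homeomorphic to the space of pairs $(b,\text{solution on }X_s)$ modulo unitary gauge transformations, with the $C^\infty$ topology.*
4. *In case (H), the fibre $M_{\rm dR}$ over $\lambda=1$ is, locally over $S$, isomorphic to $S\times M_{\rm B}$, where $M_{\rm B}=\operatorname{Hom}(\pi_1X_s,G)/\!/G$ has its scheme structure. If moreover $f$ is a projective morphism of varieties and $G=GL_n$, then $M$ is the analytification of Simpson's Hodge moduli space.*

**Theorem B.** *In case (H), fix a solution on $X_{s_0}$ and $R>0$. Let $Q\subset\mathbb H^1$ be the subscheme defined by the vanishing of the cohomology class of $[x,x]$. There are neighbourhoods $S_1$ of $s_0$ and $O$ of the vertex of $Q/\!/H$, and an open embedding over $\mathbf B$*
$$S_1\times\{|\lambda|<R\}\times O\hookrightarrow M,$$
*sending $(s_0,\lambda,0)$ to $(P,D''+\lambda D')$. In particular $M\to\mathbf B$ is flat, and every germ of $M$ is isomorphic to a germ of $\mathbf B\times M_{\rm B}$.*

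*In case (D) there is likewise an open embedding $S_1\times O\hookrightarrow M$ if $d=1$, or if $S$ is a point and $\Gamma$ is central.*

In case (H), let $M_{\rm Dol}$ be the fibre over $\lambda=0$. By Theorem A(3), sending $D''$ to $D''+D'$ defines the nonabelian Hodge homeomorphism $\operatorname{nah}:M_{\rm Dol}\to M_{\rm dR}$. We measure distances using local holomorphic embeddings in Euclidean spaces. Any two such distances are locally bi-Lipschitz equivalent.

**Theorem C.** *The graph of $\operatorname{nah}$ is subanalytic. Both $\operatorname{nah}$ and its inverse are locally Hölder continuous near every point.*

*If $G=GL_n$ with $n\ge3$ and $b_1(X_s)>0$, every Hölder exponent of $\operatorname{nah}$ at the trivial Higgs bundle is at most $2/n$.*

**What is new.** Theorem A removes the restrictions on dimension, group and reducedness in [Fan, Cao], and does not need the projectivity required in [S2, S3]. Theorem B gives the product structure on the moduli space itself, jointly in $s$ and $\lambda$, in all dimensions. To my knowledge, Theorem C is new even for a fixed curve.

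For curves of genus at least two and $G=GL_n$, the space $M_{\rm B}$ is normal [S3, Theorem 11.1], so Theorem B recovers Fan's normality statement. We do not claim normality in higher dimensions, or quadratic models for arbitrary Chern classes.

**Method.** No gradient flow is used. The gluing rests on a rigidity lemma comparing two different slices (Lemma 3.1), which extends an idea of [BS1] for a single vector bundle. The finite-dimensional reduction in §4 follows [Sz, Fan], and we complete it by a minimization in the style of Kempf–Ness [KN]. The $D'$-exactness of the term produced by varying the complex structure is also used in [On, Cao].

## 2. Preliminaries

Fix a solution on $X=X_{s_0}$ and an integer $k>d+2$. A subscript $j$ on a space of forms denotes its $L^2_j$ completion.

### 2.1. Hodge theory

Put $\delta=(D'')^*$. Let $\Delta=[D'',\delta]$, with Green operator $\mathsf G$ and harmonic projection $\Pi$. The Kähler identities [S1, §§1–2] are
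$$\delta=-i[\Lambda,D'],\qquad (D')^*=i[\Lambda,D''].$$
Since $D'^2=0$, they give
$$\delta D'=-D'\delta,\qquad \Delta-[D',(D')^*]=-i[\Lambda,\Gamma].\tag{2.1}$$
In particular $\delta D'=0$ on sections.

As $\tau$ is central, the two Laplacians agree on sections of $\operatorname{ad}P$. So $\Delta$ commutes with $\dagger$ there, and a section killed by $D''$ is also killed by $D'$. We call sections killed by both operators *parallel*. If $\Gamma$ is central, the two Laplacians agree on $\operatorname{ad}P$-valued forms of all degrees.

### 2.2. Varying the complex structure

For each $s_0$, fix a smooth trivialization $X\times S_0$ of $\mathcal X$ near $X$ in which every $\{p\}\times S_0$ is a holomorphic section [Vo, Proposition 9.5]. Then $X_s$ is described by a Beltrami form $\phi(s)\in A^{0,1}(T^{1,0}X)$, holomorphic in $s$, with $\phi(s_0)=0$.

Let $\iota$ be the even derivation with $\iota\,dz^j=\phi^j$ that kills functions and $(0,1)$-forms. The $(1,0)$-forms of $X_s$ are the forms $\alpha+\iota\alpha$ with $\alpha\in A^{1,0}(X)$. The integrability equation $\bar\partial\phi^j=\sum_l\phi^l\wedge\partial_l\phi^j$ says that
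$$[\bar\partial,\iota]+\tfrac12[[\partial,\iota],\iota]=0.$$

For $b=(s,\lambda)$, define
$$d_b=\bar\partial+\lambda\partial+[\partial,\iota],\qquad L=[D',\iota],\qquad \mathbb D_b=D''+\lambda D'+L.$$
Integrability gives $[D'',\iota]+\frac12[L,\iota]=-(\iota\theta)\wedge$. Expanding commutators gives
$$[D',L]=0,\qquad L^2=-\tfrac12[D',[L,\iota]],\qquad [D'',L]=[\Gamma,\iota]-[D',[D'',\iota]].$$
In both cases $\lambda\Gamma=0$, so
$$\mathbb D_b^2=F_s:=D'(\iota\theta)-\iota\Gamma.\tag{2.2}$$
The same computation gives $d_b^2=0$. Note that $\mathbb D_b$ kills parallel sections.

Let $\sigma_b$ be the automorphism of the algebra of forms given by
$$\sigma_b(\alpha+\beta)=\alpha+\iota\alpha+\lambda\beta_s^{1,0}+\beta_s^{0,1}\qquad(\alpha\in A^{1,0}(X),\ \beta\in A^{0,1}(X)),$$
where the subscript $s$ indicates type on $X_s$. It is the identity when $s=s_0$. It satisfies
$$\sigma_bd_b=(\bar\partial_s+\lambda\partial_s)\sigma_b.$$
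On functions this is immediate. For $\lambda\ne0$ it follows on all forms, because functions and their $d_b$-derivatives generate the algebra. For $\lambda=0$ it follows by continuity.

Thus $\sigma_b$ identifies objects over $b$ on $P$ with operators $\mathbb D_b+a$, where $a\in A^1(\operatorname{ad}P)$ satisfies
$$F(b,a):=F_s+\mathbb D_ba+\tfrac12[a,a]=0.\tag{2.3}$$
Gauge transformations act by $g\cdot\mathbb D=g\mathbb Dg^{-1}$.

### 2.3. Families over non-reduced spaces

Let $T$ be defined by an ideal $I$ in a polydisc $\Omega$. A holomorphic map from $T$ to a Fréchet space $\mathfrak F$ is a section of $\mathcal O_\Omega(\mathfrak F)/I\mathcal O_\Omega(\mathfrak F)=\mathcal O_T\widehat\otimes\mathfrak F$. Such maps can be composed with holomorphic maps of Banach spaces [Do]. By nuclearity, an identity between maps into smooth forms can be checked in a Sobolev completion.

**Lemma 2.1.** *Locally on $T$, families correspond to holomorphic maps $a:T\to A^1(\operatorname{ad}P)$ satisfying (2.3). Isomorphisms correspond to holomorphic maps from $T$ to smooth bundle isomorphisms intertwining the operators.*

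*Proof.* Extend $b:T\to\mathbf B$ to $\Omega$, and put $\mathcal Y=\mathcal X\times_S\Omega=X\times\Omega$. Holomorphic functions on $\mathcal Y$ are holomorphic in $t\in\Omega$ at each fixed point of $X$.

Take a family near $t_0$ with transition functions $g_{ij}(t)$, and a subordinate partition of unity $\chi_j$ on $X$. The implicit function theorem gives unique $G$-valued maps $h_i(t)$ near $1$ with
$$\textstyle\sum_j\chi_j\log\big(h_i(t)^{-1}g_{ij}(t)g_{ij}(t_0)^{-1}\big)=0.$$
Uniqueness gives $g_{ij}(t)h_j(t)=h_i(t)g_{ij}(t_0)$ on $T$. So the $h_i$ identify the smooth bundles with the one at $t_0$, holomorphically in $t$. Transporting the operators gives $a$.

Conversely, lift a given $a$ to $\Omega$. The operator $(\mathbb D_b+a)^{0,1}+\bar\partial_t$ is an integrable $\bar\partial$-connection on the sheaf $C^\infty_{\mathcal Y}(E)/I$. This sheaf locally has a finite free resolution, by the syzygy theorem and the faithful flatness of $C^\infty$ over $\mathcal O$ [Ma].

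Pali's theorem [Pa] states that the kernel $\mathcal E$ of an integrable $\bar\partial$-connection on such a sheaf is coherent, and that $\mathcal E\otimes C^\infty$ recovers the sheaf with its connection. By faithful flatness, $\mathcal E$ is locally free on $\mathcal X\times_ST$. The other components of (2.3) say that $(\mathbb D_b+a)^{1,0}$ induces an integrable λ-connection on $\mathcal E$.

Since $G$ is reductive, it is the stabilizer of a tensor $w$ with closed $GL_n$-orbit. The corresponding tensor field on $E$ is killed by our operators. It therefore defines a holomorphic $G$-reduction of $\mathcal E$ preserved by the λ-connection.

Finally, an intertwiner induces an isomorphism of kernels. An isomorphism of kernels induces an intertwiner modulo $I$ killed by $\bar\partial_t$. This is holomorphic on $T$, as one sees by applying $\widehat\otimes\mathfrak F$ to the Dolbeault resolution of $\mathcal O_T$ by smooth forms on $\Omega$ modulo $I$. ∎

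### 2.4. Quotients

Let a reductive group $H=K^{\mathbb C}$ act linearly on a vector space $V$ with a $K$-invariant Hermitian norm. Let $\pi:V\to V/\!/H$ be the quotient. We use the following standard facts [KN, Sn, Ro].

Every fibre of $\pi$ contains one closed orbit. That orbit lies in the closure of every orbit in the fibre, and contains the vectors of least norm. Closed invariant sets have closed images. Hence, for a ball $U$ about $0$, the set $HU$ is saturated and $\pi(U)$ is open.

Let $B$ be a manifold with trivial action, and let $Z\subset B\times HU$ be an invariant closed complex subspace. Invariant direct image is exact and preserves coherence [Ro]. Therefore
$$Z/\!/H:=\big(\pi(Z),(\pi_*\mathcal O_Z)^H\big)$$
is a complex space, and its formation commutes with restriction to complex subspaces of $B$. Every invariant holomorphic map on a saturated open subset of $Z$ descends uniquely. Indeed, it is constant on the fibres of $\pi$, and it pulls functions back to invariant functions.

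## 3. The slice

Let $\mathcal A\subset\operatorname{End}(\mathbb C^n)$ be the linear span of $G$. It is a $\dagger$-closed algebra which contains $\mathfrak g$ and commutes with $\tau$.

For two solutions on $X$, on bundles $P_1,P_2$ of the same topological type, let $\mathcal A_{12}\subset\operatorname{Hom}(E_1,E_2)$ be the associated bundle with fibre $\mathcal A$. Isomorphisms $P_1\to P_2$ are sections of it. Since $i\Lambda\Gamma$ acts on $\mathcal A_{12}$ by $g\mapsto\tau g-g\tau=0$, its $D''$-closed sections are parallel by (2.1).

Take $P_1=P_2=P$ and evaluate at a point of $X$. This identifies $H$ with the intersection of $G$ and a $\dagger$-closed subalgebra of $\mathcal A$. So $H$ is reductive, and $H=K\exp\mathfrak p$, where $K$ is its unitary subgroup and $\mathfrak p$ is the Hermitian part of $\mathbb H^0$. Its action commutes with $D'$, $D''$, $\Lambda$ and $\iota$, hence also with $\delta$, $\mathsf G$, $\Pi$ and $\mathbb D_b$.

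**Lemma 3.1 (rigidity).** *For two solutions as above, there is $\varepsilon>0$ with the following property. Suppose that $|s-s_0|<\varepsilon$, and that $a_i\in A^1(\operatorname{ad}P_i)$ satisfy $\|a_i\|_k<\varepsilon$ and $\delta a_i=0$. Then every isomorphism*
$$g:(P_1,\mathbb D_b+a_1)\to(P_2,\mathbb D_b+a_2)$$
*is parallel. The same holds for families over any complex space.*

*Proof.* Write $g=g_0+g_1$ with $g_0=\Pi g$. The intertwining equation is
$$\mathbb D_bg+a_2g-ga_1=0.$$
Since $g_0$ is parallel, $\mathbb D_bg_0=0$. Since $\delta=-i\Lambda D'$ on 1-forms,
$$\delta(a_2g_0-g_0a_1)=(\delta a_2)g_0-g_0\,\delta a_1=0.$$
Apply $\mathsf G\delta$ to the intertwining equation and use $\delta D'g_1=0$. This gives
$$g_1+\mathsf G\delta(Lg_1+a_2g_1-g_1a_1)=0.$$
For small $\varepsilon$, the second term is an operator of norm less than $1$ on $L^2_{k+1}$, applied to $g_1$. Hence $g_1=0$. The operator that we inverted depends holomorphically on $(s,a_1,a_2)$, so the argument applies to families. ∎

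No bound on $g$ is assumed in this lemma.

### 3.1. The Kuranishi family

Put $N_{s,a}=\mathsf G\delta(L+[a,\cdot])$. Choose $\rho>0$ and shrink $S_0$ so that, for $s\in S_0$ and $\|a\|_k\le\rho$:

* $N_{s,a}$ has norm at most $\frac12$ on $A^0_{k+1}$, $A^1_k$ and $A^2_{k-1}$;
* $\Delta+\delta L$ is elliptic;
* Lemma 3.1 applies with $P_1=P_2=P$.

Let $U$ be a small $L^2$-ball about $0$ in $V=\mathbb H^1$. After shrinking $S_0$ again, for $(s,x)\in S_0\times U$ the map
$$a\longmapsto x-\mathsf G\delta\big(F_s+La+\tfrac12[a,a]\big)\tag{3.1}$$
is a contraction of the closed $\rho$-ball into its interior. Its fixed point $a(s,x)$ is holomorphic in $(s,x)$ and does not depend on $\lambda$. Also $a(s_0,x)=x+O(|x|^2)$.

If $\delta a=0$, then $a=\Pi a+\mathsf G\delta D''a$ and $\delta D'a=0$. So, within the $\rho$-ball,
$$a=a(s,x)\iff \Pi a=x,\quad\delta a=0,\quad\delta F(b,a)=0.\tag{3.2}$$
This equivalence also holds for maps from a complex space, since $a\mapsto a+\mathsf G\delta(F_s+La+\frac12[a,a])$ is biholomorphic onto its image.

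Applying $\Delta$ to the fixed point equation gives an elliptic equation. Bootstrapping shows that $a(s,x)$ is locally bounded in every Sobolev norm, and hence is holomorphic with values in smooth forms.

Write $\mathbb D_{b,x}=\mathbb D_b+a(s,x)$ and $F=F(b,a(s,x))$, and define
$$\kappa(b,x)=\Pi F\in\mathbb H^2.$$
The Bianchi identity reads $\mathbb D_bF+[a,F]=0$. Since $\delta F=0$ and $\delta D'F=0$, it gives
$$F=\kappa+\mathsf G\delta D''F=\kappa-N_{s,a}F.$$
Therefore
$$F=(1+N_{s,a})^{-1}\kappa.\tag{3.3}$$
For $\eta\in\mathbb H^2$, the form $(1+N_{s,a})^{-1}\eta$ solves a linear elliptic equation, so it too is holomorphic with values in smooth forms. Thus $F$ vanishes on the complex space $\kappa^{-1}(0)$, including its nilpotent structure.

By uniqueness, $a$ is $K$-equivariant. Being holomorphic, it is infinitesimally $H$-equivariant. For $\xi\in\mathfrak p$ the function $t\mapsto|e^{t\xi}x|^2$ is convex, so a path $e^{t\xi}x$ with endpoints in $U$ stays in $U$. It follows that $a(s,hx)=h\,a(s,x)h^{-1}$ whenever $x,hx\in U$.

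Hence $a$ and $\kappa$ extend equivariantly to $B\times HU$, where $B$ is the part of $\mathbf B$ over $S_0$. By Lemma 2.1, the space
$$Z=\kappa^{-1}(0)\subset B\times HU$$
carries an $H$-equivariant family $\mathcal P_z=(P,\mathbb D_z)$.

**Proposition 3.2.** *Let $z\in Z$.*

1. *Every integrable operator near $\mathbb D_z$, over a nearby point of $\mathbf B$, is gauge equivalent to some $\mathbb D_{z'}$, where $z'\to z$ as the operator tends to $\mathbb D_z$. Every family whose fibre at $t_0$ is isomorphic to $\mathcal P_z$ is locally pulled back by a map $(T,t_0)\to(Z,z)$.*
2. *If two maps $z_1,z_2:T\to Z$ over $\mathbf B$ induce isomorphic families, then locally $z_2=hz_1$ for a holomorphic map $h:T\to H$.*

*Proof.* Translating by constant elements of $H$, we may assume that the points concerned lie in $B\times U$.

(1) For $v\in(\mathbb H^0)^\perp_{k+1}$, consider the equation
$$\delta\big(e^v\cdot(\mathbb D_b+a)-\mathbb D_b\big)=0.$$
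At $z$ it is solved by $v=0$. Its derivative in $v$ there is $-\Delta(1+N_{s,a})$, an isomorphism onto $(\mathbb H^0)^\perp_{k-1}$. The implicit function theorem gives a holomorphic solution $v(b,a)$ nearby. The equation is elliptic, so $v$ takes holomorphic families of smooth forms to holomorphic families of smooth sections.

If $F(b,a)=0$, the transformed form $a'$ satisfies $\delta a'=0$ and $F(b,a')=0$. By (3.2), $a'=a(s,\Pi a')$ and $\kappa(b,\Pi a')=0$. Take $z'=(b,\Pi a')$. Lemma 2.1 gives the statement for families.

(2) By Lemmas 2.1 and 3.1, the isomorphism is a family $h$ of parallel sections with values in $G$. It is a map to $H$, because the intersection defining $H$ is a complex group scheme and hence reduced. We have $a_2=ha_1h^{-1}$. Applying $\Pi$ gives $z_2=hz_1$. ∎

## 4. Closed orbits are polystable

### 4.1. The moment map

Fix the $G_c$-reduction and a fibre $X_s$. Every operator $\mathbb D$ with scalar part $\bar\partial+\lambda\partial$, integrable or not, equals $D''+\lambda D'$ for a unique pair $(A,\theta)$. Indeed, adding $a=p+q$ to $\mathbb D$, with $p$ of type $(0,1)$ and $q$ of type $(1,0)$, changes $\bar\partial_A$ and $\theta$ by
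$$\frac{p-\lambda q^\dagger}{1+|\lambda|^2}\qquad\text{and}\qquad\frac{q+\lambda p^\dagger}{1+|\lambda|^2}.$$

Following Mochizuki [Mo], put $\mathbb D^\star=D'-\bar\lambda D''$ and
$$\mu(\mathbb D)=i\Lambda[\mathbb D,\mathbb D^\star]-\tau=i\Lambda\big((1-|\lambda|^2)\Gamma+2\lambda D'^2-2\bar\lambda D''^2\big)-\tau.\tag{4.1}$$
This is a Hermitian section of $\operatorname{ad}P$, and $\mu$ is equivariant for unitary gauge transformations.

If $\mathbb D^2=0$ and $\mu(\mathbb D)=0$, then $(A,\theta)$ is a solution. In case (D) this is the definition. In case (H) with $\lambda=0$, it follows from the vanishing of the Chern classes of $E$ [S1, Theorem 1]. For $\lambda\ne0$, it is the equivalence of harmonicity and pluriharmonicity for λ-flat bundles on compact Kähler manifolds [Mo], [HH, §2.1].

Adding $a=p+q$ to $\mathbb D$ adds $a^\star=q^\dagger-p^\dagger$ to $\mathbb D^\star$. The Kähler identities, which do not require integrability, give $i\Lambda\mathbb D^\star a=-\mathbb D^*a$. Comparing $(1,1)$-parts gives $i\Lambda\mathbb Da^\star=(i\Lambda\mathbb D^\star a)^\dagger$. Hence, for Hermitian $u$,
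$$\langle d\mu_{\mathbb D}(a),u\rangle=2\operatorname{Re}\langle a,-\mathbb Du\rangle.\tag{4.2}$$
Here $-\mathbb Du$ is the infinitesimal action of $u$.

Consider the 1-form $\operatorname{Re}\langle\mu(g\cdot\mathbb D),\dot gg^{-1}\rangle$ on the complex gauge group. It descends to the contractible quotient by the unitary gauge group. It is closed, because (4.2) with $a=-\mathbb Dv$ is symmetric in Hermitian $u,v$, and $[u,v]$ is skew-Hermitian. Let $W(\mathbb D,g)$ be its primitive vanishing at $g=1$. This is the Donaldson functional, and it satisfies
$$W(\mathbb D,e^u)=\int_0^1\langle\mu(e^{tu}\cdot\mathbb D),u\rangle\,dt,\qquad W(\mathbb D,gh)=W(\mathbb D,h)+W(h\cdot\mathbb D,g).$$

We transport $\mu$, $W$ and the $L^2$ product of $X_s$ by $\sigma_b$. The results are denoted $\mu_b$, $W_b$ and $\langle\cdot,\cdot\rangle_b$, and depend smoothly on $b$.

**Lemma 4.1.** *For $\xi\in\mathfrak p$ and any $a$,*
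$$W_b(\mathbb D_b+a,e^\xi)=\tfrac12\|e^\xi ae^{-\xi}\|_b^2-\tfrac12\|a\|_b^2.$$

*Proof.* The eigenvalues $\xi_j$ of $\xi$ on $E$ are constant. Its eigenbundles $E_j$ are orthogonal and preserved by $\mathbb D_b$, hence by the associated pair $(A,\theta)$. By (4.1) and Stokes' theorem,
$$\langle\mu_b(\mathbb D_b),\xi\rangle_b=2\pi(1-|\lambda|^2)\sum_j\xi_j\int_X c_1(E_j)\frac{\omega_s^{d-1}}{(d-1)!}-\operatorname{tr}(\tau\xi)\operatorname{Vol}(X_s).$$
In case (H) this vanishes, because $\tau=0$ and each $E_j$ is flat. In case (D) it is independent of $s$ and vanishes at $s_0$.

Integrate (4.2) along the segment from $\mathbb D_b$ to $\mathbb D_b+a$, using $\mathbb D_b\xi=0$. We get
$$\langle\mu_b(\mathbb D_b+a),\xi\rangle_b=\operatorname{Re}\langle a,[\xi,a]\rangle_b.$$
Now replace $a$ by $e^{t\xi}ae^{-t\xi}$ and integrate over $0\le t\le1$. ∎

### 4.2. Minimization

Fix $R>0$. In case (D), $\lambda=0$ throughout.

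**Proposition 4.2.** *There are a neighbourhood $S_1$ of $s_0$ and a ball $U_1\subset U$ with the following property. Let $(b,x)\in Z$, with $s\in S_1$, $|\lambda|<R$, $x\in U_1$ and $Hx$ closed. Then there are $y\in Hx$ and a smooth Hermitian $u\perp\mathfrak p$ such that $e^u\cdot\mathbb D_{b,y}$ comes from a solution. As $(s,x)\to(s_0,0)$, we have $y\to0$ and $u\to0$ in $C^\infty$.*

*Proof. Step 1: reduction to finite dimensions.* For Hermitian $u\in\mathfrak p^\perp_{k+1}$, consider
$$(1-\Pi)\,\mu_b(e^u\cdot\mathbb D_{b,x})=0.\tag{4.3}$$
At $s=s_0$ and $x=0$, it is solved by $u=0$ for every $\lambda$. By (4.2) and (2.1), its derivative in $u$ there is $2(1+|\lambda|^2)\Delta$. So it has a unique small solution $u(b,x)$, smooth in $(b,x)$, for $(s,x)$ near $(s_0,0)$ and $|\lambda|\le R$. Put
$$m(b,x)=\mu_b(e^{u(b,x)}\cdot\mathbb D_{b,x})\in\mathfrak p,$$
$$\Psi_b(x)=\tfrac12\|a(s,x)\|_b^2+W_b(\mathbb D_{b,x},e^{u(b,x)}).$$

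For $x\in\mathbb H^1$ we have $(D''+\lambda D')^*x=0$, since either $\lambda=0$ or the two Laplacians agree. So at $s=s_0$, formula (4.2) gives $u=O(|x|^2)$. Hence, uniformly in $|\lambda|\le R$,
$$\Psi_{(s_0,\lambda)}(x)=\tfrac12|x|^2+O(|x|^3).\tag{4.4}$$

*Step 2: critical points along orbits.* For $\xi\in\mathfrak p$, put $g_t=e^{u(b,e^{t\xi}x)}e^{t\xi}$. Lemma 4.1 and the cocycle identity give
$$\Psi_b(e^{t\xi}x)=\tfrac12\|a(s,x)\|_b^2+W_b(\mathbb D_{b,x},g_t).$$
The derivative at $t=0$ is $\operatorname{Re}\langle m,\dot g_0g_0^{-1}\rangle_b$. Since $u$ is smooth in $x$,
$$\|\dot g_0g_0^{-1}-\xi\|_b\le C\big(|x|+\|u(b,x)\|_{k+1}\big)\|\xi\|_b.$$
Choose $r>0$ and $S_1$ so that the right side is at most $\frac12\|\xi\|_b$ for $|x|\le r$ and $s\in S_1$. For $\xi=m$, the derivative is then at least $\frac12\|m\|_b^2$. So $m$ vanishes at every critical point of $\Psi_b$ along an $H$-orbit in this ball.

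*Step 3: existence of a minimum.* By (4.4), we may decrease $r$ so that $\Psi_{(s_0,\lambda)}(x)\ge\frac14|x|^2$ for $|x|\le r$. Shrink $S_1$ and choose $U_1\subset\{|x|<r\}$ so that
$$\Psi_b(x)<\Psi_b(y)\qquad\text{for } x\in U_1,\ |y|=r.$$

If $Hx$ is closed, $\Psi_b$ attains its minimum on the compact set $Hx\cap\{|y|\le r\}$, at some point $y$. Necessarily $|y|<r$, so $m(b,y)=0$ by Step 2. Put $u=u(b,y)$. The equation $\mu_b(e^u\cdot\mathbb D_{b,y})=0$ is elliptic, so $u$ is smooth. The operator is integrable because $(b,y)\in Z$, so it comes from a solution.

Finally, let $(s,x)\to(s_0,0)$. Since $\Psi_b(y)\le\Psi_b(x)\to0$, every limit point $y_\infty$ of $y$ satisfies $\frac14|y_\infty|^2\le0$. Thus $y\to0$ and $u\to0$ in $L^2_{k+1}$. Elliptic bootstrapping gives convergence in $C^\infty$. ∎

## 5. Proof of Theorem A(1)–(3)

Index by $\alpha$ the choices of a solution, a number $R$, and sets $S_1,U_1$ as in Proposition 4.2. Let $Z_\alpha$ be the part of $Z$ where $s\in S_1$, $|\lambda|<R$ and $x\in HU_1$. Let
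$$\pi_\alpha:Z_\alpha\to M_\alpha=Z_\alpha/\!/H_\alpha$$
be the quotient. The points of $M_\alpha$ are the closed orbits. By Propositions 4.2 and 3.2(2), they correspond to pairwise non-isomorphic polystable objects. So we may regard $M_\alpha$ as a subset of $M$. These subsets cover $M$.

**Uniqueness of gr.** Suppose that $\mathcal P$ degenerates to polystable objects $\mathcal P_1$ and $\mathcal P_2$. By Proposition 3.2(1), $\mathcal P$ is isomorphic to members of both slices arbitrarily close to their centres. Lemma 3.1 gives a parallel isomorphism $P_1\to P_2$. Hence $\mathcal P_1\cong\mathcal P_2$.

**The objects in a chart.** We claim that an admissible object $\mathcal P$ occurs in the family over $Z_\alpha$ if and only if $\operatorname{gr}\mathcal P\in M_\alpha$.

Each $\mathcal P_z$ degenerates to the object given by the closed orbit in $\overline{H_\alpha z}$. So $\mathcal P_z$ is admissible, and $\operatorname{gr}\mathcal P_z=\pi_\alpha(z)$. Conversely, if $\mathcal P$ degenerates to $\mathcal P_y$ with $y\in Z_\alpha$, apply Proposition 3.2(1) at $y$.

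**Classifying maps.** Take an admissible family over $T$. By the claim and Proposition 3.2(1), the set
$$T_\alpha=\{t:\operatorname{gr}\mathcal P_t\in M_\alpha\}$$
is open, and on it the family is locally pulled back from $Z_\alpha$. By Proposition 3.2(2), the composites of these local maps with $\pi_\alpha$ agree as morphisms of complex spaces. They define a holomorphic map $c_\alpha:T_\alpha\to M_\alpha$, natural in $T$. For the family over $Z_\alpha$ itself, $c_\alpha=\pi_\alpha$.

**Gluing.** Apply $c_\beta$ to the family over $Z_\alpha$. Its domain is $\pi_\alpha^{-1}(M_\alpha\cap M_\beta)$, which is therefore open. Thus $M_\alpha\cap M_\beta$ is open in $M_\alpha$.

The family is equivariant, so naturality shows that $c_\beta$ is an $H_\alpha$-invariant morphism. By §2.4 it descends to a holomorphic map $t_{\beta\alpha}$ from this open subspace of $M_\alpha$ to $M_\beta$. By naturality again,
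$$c_\beta=t_{\beta\alpha}\,c_\alpha\quad\text{on }T_\alpha\cap T_\beta$$
for every family. Uniqueness of descent gives $t_{\alpha\alpha}=\mathrm{id}$ and $t_{\gamma\beta}t_{\beta\alpha}=t_{\gamma\alpha}$. So the $M_\alpha$ glue to a complex space $M$ satisfying (2), and the $c_\alpha$ glue to a map $T\to M$.

**Separation.** Points over different points of $\mathbf B$ are separated by the projection. For two distinct points over the same $b$, take charts centred at them, small enough for Lemma 3.1 to apply to this pair of solutions. If the charts met, the two bundles would have the same topological type, and the lemma would make the two objects isomorphic. So $M$ is Hausdorff.

**Universal property.** A natural transformation to a complex space $Y$ gives invariant maps $Z_\alpha\to Y$. These descend uniquely to maps $M_\alpha\to Y$. Every admissible family is locally pulled back from the $Z_\alpha$, so these maps agree on overlaps and give the unique factorization. The same proof works over a subspace of $\mathbf B$, by the base change statement in §2.4. This proves (1).

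**Topology.** The map from unitary classes of pairs $(b,\text{solution})$ to $M$ is surjective by definition. If two solutions give isomorphic objects over $b$, the isomorphism $g$ is parallel by Lemma 3.1. Then $g(g^\dagger g)^{-1/2}$ is a unitary equivalence, so the map is injective. It is continuous by Proposition 3.2(1).

For the inverse, take a convergent sequence in $M$ and use the chart centred at its limit. Represent the points by vectors of least norm in their closed orbits. These tend to $0$, because $\pi(U')$ is open for every ball $U'$. Proposition 4.2 gives representing solutions that converge in $C^\infty$ to the central one. This proves (3). ∎

## 6. Comparison with the usual moduli problems

**Higgs vector bundles.** By Simpson's theorem [S1, Theorem 1], a Higgs vector bundle comes from a solution in case (D) exactly when it is slope polystable. The solution is harmonic exactly when the rational Chern classes vanish.

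An iterated extension of stable Higgs bundles of equal slope degenerates to their direct sum, by rescaling a smooth splitting. Conversely, an admissible object is isomorphic to some $\mathcal P_{(b,x)}$ in the chart centred at its polystable degeneration, with $0\in\overline{Hx}$. The Hilbert–Mumford criterion gives a one-parameter subgroup of $H$ contracting $x$, and hence $a(s_0,x)$, to $0$. Its weight filtration is a filtration by Higgs subbundles whose graded object is polystable.

By Nie–Zhang [NZ, Theorem 1.1], extending [S1, Theorem 2], a Higgs bundle with vanishing rational Chern classes on a compact Kähler manifold is semistable exactly when it has a filtration by Higgs subbundles with harmonic quotients. So for such bundles, admissible means semistable.

**The case $\lambda\ne0$.** An object is now a flat $G$-bundle, after rescaling. Suppose its monodromy is reductive. Then $E$ is semisimple, so it has a metric $h$ for which $\mathbb D=D''+\lambda D'$ comes from a harmonic bundle. This is due to Corlette [Co] for $\lambda=1$, and to Mochizuki and Hu–Huang [Mo, HH] in general. The following standard argument adapts $h$ to $G$.

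The tensor $w$ defining the $G$-structure satisfies $\Delta w=\delta\mathbb Dw=0$, so it is parallel. Fix $p\in X$, and let $J\subset GL(E_p)$ be the group fixing the values of all parallel tensors. Then $J$ preserves $P_p$ and is closed under $h$-adjoints. Its unitary subgroup is compact, so it preserves some $G_c$-reduction of $P_p$.

Write the metric of this reduction as $h_p(c\,\cdot,\cdot)$. Then $c$ commutes with the unitary subgroup of $J$, hence with $J$. The group $J$ contains the holonomy of $A$, and its Lie algebra contains the parallel transports of the components of $\theta$ and $\theta^\dagger$. So $c$ extends to a parallel endomorphism. The metric $h(c\,\cdot,\cdot)$ is then harmonic and comes from a $G_c$-reduction. Thus the object is polystable.

Every representation has a reductive one in its orbit closure. So every object with $\lambda\ne0$ is admissible, and uniqueness of $\operatorname{gr}$ shows that polystable objects have reductive monodromy.

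**Proof of Theorem A(4).** By the relative Riemann–Hilbert correspondence [De, I.2.23], families at $\lambda=1$ framed along $\{p\}\times S_0$ are represented by $S_0\times\operatorname{Hom}(\pi_1X,G)$. Framings exist locally on $T$ and differ by maps to $G$. So $S_0\times M_{\rm B}$ has the universal property in (1), and is isomorphic to $M_{\rm dR}|_{S_0}$.

In the projective case, the analytification of Simpson's space corepresents analytic families of semistable λ-connections with vanishing Chern classes [S2, §5], [S4, §4]. Such sheaves are locally free [S3, §6]. By the discussion above, these are exactly our admissible families. The universal property gives the isomorphism. ∎

## 7. Proof of Theorem B

In each situation of the theorem, $\Gamma$ is central and $\iota\Gamma=0$. For $d=1$, this is because $\Gamma$ is determined by $\Lambda\Gamma$ and $\iota\Gamma$ has type $(0,2)$. So the Laplacians of $D'$ and $D''$ agree, and $F_s=D'(\iota\theta)$ by (2.2).

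We claim that the contraction (3.1) preserves the closed affine subspace $x+D'A^0_{k+1}$. If $a=x+D'v$, then $D'a=0$ and $La=D'(\iota a)$. Hence
$$\eta:=F_s+La+\tfrac12[a,a]=\tfrac12[x,x]+D'\Big(\iota(\theta+a)+[v,x]+\tfrac12[v,D'v]\Big).\tag{7.1}$$
This form is $D'$-closed, so $\eta=\Pi\eta+D'\zeta$ for some $\zeta$. Then $\mathsf G\delta\eta=-D'\mathsf G\delta\zeta$, which proves the claim.

The fixed point $a(s,x)$ therefore lies in this subspace. We have $F=D''a+\lambda D'a+\eta$, and $\Pi$ kills the images of $D'$ and $D''$. By (7.1),
$$\kappa(b,x)=\tfrac12\Pi[x,x].$$
This is an identity of holomorphic maps, valid for every $b$. Thus, as complex spaces,
$$Z_\alpha=S_1\times\{|\lambda|<R\}\times(Q\cap HU_1),$$
with the λ-factor omitted in case (D). Taking the quotient by $H$ gives the open embedding.

In case (H), take $R>1$ and restrict to $(s_0,1)$. By Theorem A(4), the germ of $Q/\!/H$ at its vertex is the germ of $M_{\rm B}$ at the monodromy of $D'+D''$. This proves the remaining assertions. ∎

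## 8. Proof of Theorem C

### 8.1. Subanalyticity and Hölder continuity

Fix $m_0\in M_{\rm Dol}$, and use the chart centred at $m_0$, with $\lambda=0$. We will parametrize the graph of $\operatorname{nah}$ near $m_0$ by a compact semianalytic set.

An operator $\mathbb D=\mathbb D_{(s,0)}+a$ determines a pair $(A,\theta)$ on $X_s$. Let $\Gamma_s(\mathbb D)$ be the curvature $[D',D'']$ of this pair. The type projections of $X_s$ are rational expressions in $\phi(s)$ and $\overline{\phi(s)}$. So $(A,\theta)\in L^2_k$ and $\Gamma_s(\mathbb D)\in L^2_{k-1}$ depend real analytically on $(s,a)$.

The forms $\omega_s$ need not be real analytic in $s$, so we contract with the fixed form $\omega_{s_0}$. For Hermitian $u\perp\mathfrak p$, consider
$$(1-\Pi)\operatorname{Herm}\big(i\Lambda_{s_0}\Gamma_s(e^u\cdot\mathbb D_{s,x})\big)=0,\tag{8.1}$$
where $\operatorname{Herm}$ denotes the Hermitian part. At $s=s_0$ this is equation (4.3). By the real analytic implicit function theorem, it has a unique small solution $\tilde u(s,x)\in L^2_{k+1}$, real analytic near $(s_0,0)$.

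In a small closed ball about $(s_0,0)$, define
$$\Sigma=\Big\{(s,x):\ \kappa(s,x)=0,\quad \big\|\Gamma_s(e^{\tilde u(s,x)}\cdot\mathbb D_{s,x})\big\|^2_{L^2(X)}=0\Big\}.$$
This is a compact semianalytic set. At each of its points, $\tilde u$ is smooth by elliptic regularity, and $e^{\tilde u}\cdot\mathbb D_{s,x}$ defines a harmonic bundle $(A,\theta)$. Define
$$p(s,x)=(s,\pi(x))\in M_{\rm Dol},$$
$$q(s,x)=\big(s,[\text{monodromy of }d_A+\theta+\theta^\dagger]\big)\in S_0\times M_{\rm B}.$$
Then $q=\operatorname{nah}\circ p$ on $\Sigma$.

Embed both targets in Euclidean spaces using invariant polynomials. Both $p$ and $q$ extend real analytically to a neighbourhood of $\Sigma$. For $q$, this holds because holonomy along each of finitely many generating loops is a holomorphic function of the connection.

The set $p(\Sigma)$ is a neighbourhood of $m_0$. To see this, let $m_j\to m_0$. As in §5, Proposition 4.2 represents $m_j$ by a harmonic bundle $e^{u_j}\cdot\mathbb D_{s_j,y_j}$, with $y_j\to0$, $u_j\to0$ and $u_j\perp\mathfrak p$. Its curvature $\Gamma_{s_j}$ vanishes, so $u_j$ solves (8.1). By uniqueness, $u_j=\tilde u(s_j,y_j)$ for large $j$. Hence $m_j\in p(\Sigma)$ for large $j$.

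The graph of $\operatorname{nah}$ over $p(\Sigma)$ is $(p,q)(\Sigma)$. It is the image of a compact semianalytic set under a real analytic map, so it is subanalytic.

Since $\operatorname{nah}$ is bijective, the analytic functions $|p(z)-p(z')|^2$ and $|q(z)-q(z')|^2$ have the same zeros on $\Sigma\times\Sigma$. The Łojasiewicz inequality [BM, Theorem 6.4] therefore gives $C,\nu>0$ such that, for all $z,z'\in\Sigma$,
$$|q(z)-q(z')|\le C|p(z)-p(z')|^\nu,\qquad |p(z)-p(z')|\le C|q(z)-q(z')|^\nu.$$
As $\operatorname{nah}$ is a homeomorphism, $q(\Sigma)$ is a neighbourhood of $\operatorname{nah}(m_0)$. This proves both Hölder estimates.

### 8.2. The bound on the exponent

Let $G=GL_n$ with $n\ge3$, and suppose $b_1(X)>0$. Choose a holomorphic 1-form $\eta$ and a loop $\gamma$ with $\int_\gamma\eta=1+i$. Use the chart at the trivial Higgs bundle, where $H=GL_n$. For small real $t$, put
$$\zeta=e^{2\pi i/n},\qquad c_j=t\zeta^j,\qquad x_t=\operatorname{diag}(c_1,\dots,c_n)\,(\eta+\bar\eta).$$
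Since $[x_t,x_t]=0$, we have $a(s_0,x_t)=x_t$ and $\kappa(x_t)=0$.

The vector $\zeta x_t$ is conjugate to $x_t$. So all homogeneous invariant polynomials of degrees $1,\dots,n-1$ vanish on $x_t$. Hence $\pi(x_t)$ is at distance $O(|t|^n)$ from the trivial Higgs bundle.

The constant metric is harmonic for this Higgs bundle. The corresponding flat connection is
$$\bigoplus_j\big(d+c_j(\eta+\bar\eta)+\bar c_j(\bar\eta-\eta)\big).$$
As $n\ge3$, we have $\sum c_j=\sum c_j^2=0$. So the trace of the monodromy along $\gamma$ is
$$\sum_j e^{-2(c_j-i\bar c_j)}=n-4in\,t^2+O(|t|^3).$$
This trace is a holomorphic function on $M_{\rm B}$. Thus the distance from $\operatorname{nah}(\pi(x_t))$ to the trivial representation is at least a positive constant times $t^2$. A Hölder estimate with exponent $\nu$ forces $t^2\le C|t|^{n\nu}$ for small $t$, so $\nu\le2/n$. ∎
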